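\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Compact statistical manifolds\\[3mm] of constant positive curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A statistical manifold of constant positive curvature is a manifold with a projectively flat torsion-free connection whose Ricci tensor is symmetric and positive definite. In zero and negative curvature, compact statistical manifolds are known to be quotients of convex domains. We solve the uniformization problem in positive curvature. The cone over the universal cover is either convex, or the universal covering of $(\R^k\setminus 0)\times C$, where $k\geq2$ and $C$ is a convex cone without lines. Hence the manifold is aspherical, or finitely covered by a sphere, or finitely covered by a sphere bundle over a compact quotient of $C$. We deduce the uniformization of compact locally conformally Hessian manifolds which are radiant or have a positive automorphic potential.
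\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statistical manifolds of constant curvature}

Throughout the paper, $M$ is a compact connected manifold without boundary, of dimension $n\geq 2$.

\begin{definition}
A {\bf statistical structure} on $M$ consists of a Riemannian metric $h$ and a torsion-free connection $\nabla$ such that $\nabla h$ is totally symmetric. It has {\bf constant curvature} $c$ if
\[
R^\nabla(Y_1,Y_2)Y_3=c\,\big(h(Y_2,Y_3)Y_1-h(Y_1,Y_3)Y_2\big).
\]
\end{definition}

For $c\neq0$ this means that $\nabla$ is projectively flat and its Ricci tensor is the definite symmetric form $(n-1)c\,h$; see \cite{KO}. These manifolds are the space forms of information geometry, and they are real analogues of Sasakian manifolds \cite{Os}.

As for Riemannian space forms, the basic global problem is to find the universal cover. For $c=0$ it is a convex domain in $\R^n$, by a theorem of Shima \cite{Sh}. For $c<0$ it is a properly convex domain in $\R P^n$, by the work of Loftin and Labourie \cite{Lo,La}; see also \cite{KO,Os}. For $c>0$, if $\nabla$ preserves the Riemannian volume, it is an ellipsoid, by Calabi's theorem on complete affine spheres \cite{Cal}. Without this assumption Myers' theorem fails, the developing map need not be injective, and we know of no earlier description. This is the case treated here. Rescaling $h$, we assume that $c=1$.

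\subsection{The cone and its potential}

Let $N$ be the universal cover of $M$ and $\Gamma$ the deck group. The connection
\[
\hat\nabla_Y(Y',a)=\big(\nabla_YY'+aY,\ Ya-h(Y,Y')\big)
\]
on $TN\oplus\R$ is flat. Let $W\cong\R^{n+1}$ be the space of its parallel sections, on which $\Gamma$ acts linearly. The section $(0,1)$ and the second projection give equivariant maps $f:N\to W$ and $\nu:N\to W^*$. They are the centroaffine immersion and its conormal \cite{Ku}, and they satisfy
\begin{equation}\label{ids}
\nu(f)=1,\quad \nu(df)=0,\quad d\nu(f)=0,\quad d\nu(Y)\big(df(Y')\big)=h(Y,Y').
\end{equation}

\begin{definition}
The {\bf cone} of $M$ is $X=N\times\R^{>0}$, with the flat affine structure given by the {\bf developing map} $D(x,s)=sf(x)$. Its {\bf potential} is $\Phi(x,s)=s$. An open subset of $X$ is {\bf convex} if $D$ maps it injectively onto a convex set.
\end{definition}

We identify $N$ with $\{\Phi=1\}$ and denote by $\pi:X\to N$ the projection. By \eqref{ids},
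\begin{equation}\label{hess}
d\Phi=\nu\circ\pi,\qquad \Hess\Phi=\Phi\cdot\pi^*h .
\end{equation}
Conversely, take a positive function, homogeneous of degree one, whose Hessian is positive semidefinite with only the radial direction in its kernel. Then its unit level set is a statistical manifold of curvature $1$.

\subsection{Uniformization}

We prove the following theorem in Section 2.

\begin{theorem}\label{main}
Let $M$ be a compact statistical manifold of constant positive curvature. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] There is a $\Gamma$-invariant decomposition $W=V\oplus S$, with $k=\dim V\geq1$, and an open convex cone $C\subset S$ containing no lines, such that $D$ is the universal covering of a connected component of $(V\setminus0)\times C$.
\item[(b)] $D$ is a diffeomorphism onto a convex cone $\Omega$. Moreover, $\Gamma$ preserves a line $L$ and a hyperplane $H\supset L$ such that $\Omega+L=\Omega$ and $\Omega\cap H=\emptyset$.
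\end{enumerate}
\end{theorem}

In (a) we allow $S=C=0$, and then $N$ is a sphere. In (b), the chart complementary to $H$ makes $M$ a convex affine manifold with a parallel line field.

\begin{remark}\label{examples}
Both cases occur, and (a) occurs for all $k$. Let $C\subset\R^m$, $m\geq1$, be an open convex cone without lines, and let $C/\Gamma_0$ be a compact manifold, with $\Gamma_0$ linear. Let $\psi$ be the power $-1/m$ of the characteristic function of $C$ \cite{Vi}. It is concave and homogeneous of degree one, and its Hessian degenerates only radially. The function
\[
\Phi(w,c)=|w|^2/\psi(c),\qquad (w,c)\in(\R^k\setminus0)\times C,
\]
is a potential as above. It is invariant if $\gamma\in\Gamma_0$ multiplies $w$ by $|\det\gamma|^{1/2m}$. Thus $S^{k-1}\times(C/\Gamma_0)$ has a statistical structure of curvature $1$. For example, so does $S^{k-1}\times S^1\times Q$ for any compact hyperbolic manifold $Q$.

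For (b), take $\Phi=s\exp(t/s+|y|^2/s^2)$ on $\{s>0\}$. It is preserved by the maps
\[
(s,t,y)\mapsto e^{-b}\big(s,\ t-2\langle a,y\rangle+(b-|a|^2)s,\ y+as\big),\qquad (a,b)\in\Z^{n-1}\times\Z,
\]
and the quotient of its level set is a torus. Homogeneous hypersurfaces of these kinds appear in the local theory; see \cite{CHM}.
\end{remark}

The topological consequences take the place of Myers' theorem.

\begin{corollary}\label{top}
Let $M$ be as in Theorem \ref{main}, and assume that $M$ is not covered by a sphere. Then its Euler characteristic is zero. Moreover, either $M$ is aspherical, or a finite cover of $M$ is an $S^{k-1}$-bundle, $k\geq3$, over a compact quotient of a convex cone without lines.
\end{corollary}

In particular, no surface of negative Euler characteristic carries such a structure.

\subsection{Locally conformally Hessian manifolds}

\begin{definition}
A flat affine manifold with a Riemannian metric $g$ is {\bf locally conformally Hessian} (LCH) if $\nabla g-\theta\otimes g$ is totally symmetric for some closed 1-form $\theta$. Its universal cover then carries a Hessian metric $\tilde g$, conformal to $g$, with $\gamma^*\tilde g=\chi(\gamma)\tilde g$ for a character $\chi$. An {\bf automorphic potential} is a function $\phi$ with $\Hess\phi=\tilde g$ and $\gamma^*\phi=\chi(\gamma)\phi$.
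\end{definition}

Osipov \cite{Os} calls an LCH manifold {\bf radiant} if the field $\xi=\theta^\sharp$ is Killing and $\nabla\xi=\mu\Id$ for a constant $\mu$. He relates these manifolds to statistical manifolds of constant curvature. He also shows that the universal cover is a convex cone for the values of $\mu$ which give negative curvature. The next result covers all values of $\mu$. It resembles Fried's theorem on closed similarity manifolds \cite{Fr}.

\begin{corollary}\label{lch}
Let $M$ be a compact LCH manifold. Assume that
\begin{enumerate}
\item[(i)] $M$ has a positive automorphic potential, or
\item[(ii)] $M$ has a non-zero vector field $\xi$ with $\nabla\xi=\mu\Id$, whose flow preserves some Riemannian metric.
\end{enumerate}
Then the affine developing map of $M$ is either a diffeomorphism onto a convex domain, or the universal covering of $(\R^k\setminus0)\times C_1$. Here $2\leq k\leq n$, and $C_1\subset\R^{n-k}$ is a convex domain without lines.
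\end{corollary}

\begin{remark}
We do not know whether Corollary \ref{lch} holds for all compact LCH manifolds. We also do not determine which holonomy groups occur in Theorem \ref{main}.
\end{remark}

\section{The proof of the main theorem}

We cover $X$ by convex pieces, each cut out by one linear inequality. If $X$ is not convex, the compactness of $M$ forces every piece to contain a line. These lines allow us to pass supporting hyperplanes from one piece to the next. The use of limits of segments and of half-space pieces goes back to \cite{Sh,Fr,Car,Ch}.

The identities \eqref{ids} are symmetric in $f$ and $\nu$. So everything below applies also to the {\bf dual cone} $X^*=N\times\R^{>0}$, with $D^*(x,s)=s\nu_x$ and $\Phi^*(x,s)=s$.

\subsection{Convex pieces}

A {\bf segment} in $X$ is a path which $D$ maps to an affinely parametrized segment. A segment whose ends have the same image is constant. Hence an open set is convex if and only if any two of its points are joined by a segment inside it. For $\ell\in W^*$ and $p\in X$ we write $\ell(p)$ for $\ell(D(p))$.

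\begin{lemma}\label{seg}
\begin{enumerate}
\item[(1)] Consider segments $[p_j,q_j]$ with $p_j\to p$ and $q_j\to q$ in $X$. If $\Phi\geq\delta>0$ on all of them, they converge to a segment $[p,q]$.
\item[(2)] If $\Phi$ is non-increasing along a segment $[0,1)\to X$ and does not tend to $0$, then the segment extends to $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(t)$ be the value of $\Phi$ along a segment. By \eqref{hess}, $u$ is convex, and the $h$-length of the projection of the segment to $N$ is
\[
\int_0^1\sqrt{u''/u}\,dt\leq\left(\frac{u'(1)-u'(0)}{\inf u}\right)^{1/2}.
\]
In both cases this length and $|\log u|$ are bounded. Since $h$ is complete, the segments stay in a compact subset of $X$. The claims follow because $D$ is a local diffeomorphism.
\end{proof}

For $x\in N$, let $U_x$ be the connected component of $\{p\in X:\nu_x(p)>0\}$ containing $x$. It is invariant under rescaling.

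\begin{lemma}\label{piece}
The set $U_x$ is convex, and $\Phi\geq\nu_x$ on $U_x$.
\end{lemma}

\begin{proof}
For $q\in U_x$, let $U(q)$ be the open set of points joined to $q$ by a segment in $U_x$. Since $\nu_x$ is the tangent function of $\Phi$ at $x$, we have $\Phi\geq\nu_x$ on $U(x)$. On a segment, $\nu_x$ is bounded below by its values at the ends. So $U(x)$ is closed in $U_x$ by Lemma \ref{seg}(1), and $U(x)=U_x$. Now $\Phi\geq\nu_x$ on all of $U_x$, and the same argument gives $U(q)=U_x$ for every $q$.
\end{proof}

The set $U_x\cap\{\nu_y>0\}$ is convex, hence connected. Therefore, whenever $U_x$ meets $U_y$,
\begin{equation}\label{overlap}
U_x\cap\{\nu_y>0\}=U_x\cap U_y=U_y\cap\{\nu_x>0\},\qquad\text{and}\quad \nu_y\leq\Phi\ \text{ on }U_x .
\end{equation}
By \eqref{overlap}, the condition $x\in U_y$ is locally constant in $y$ on the set $\{y\in N:\nu_y(x)>0\}$. Denoting by $U_x^*$ the pieces of $X^*$, we obtain
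\begin{equation}\label{sym}
y\in U_x^*\cap N\quad\Longrightarrow\quad x\in U_y .
\end{equation}

Each $x\in N$ defines a Euclidean norm on $W$, by
\[
|af(x)+df(Y)|_x^2=a^2+h(Y,Y).
\]
We use the same notation for the dual norm, so $|\nu_x|_x=1$. Let $d$ be the distance of $h$. Since $M$ is compact, there are constants $\epsilon>0$ and $\Lambda(r)$ with the following properties, for all $x,y\in N$.
\begin{enumerate}
\item[(U1)] If $d(x,y)\leq r$, then $|\cdot|_y\leq\Lambda(r)|\cdot|_x$.
\item[(U2)] The ball $\{w:|w-f(x)|_x\leq\epsilon\}$ lifts to a neighbourhood $B_x$ of $x$ in $X$, and $\pi(B_x)$ lies within distance $1$ of $x$.
\item[(U3)] If $d(x,y)\leq\epsilon$, then $y\in U_x$.
\item[(U4)] If $\eta\in W^*$ and $|\eta|_x\leq\epsilon$, then $\nu_x+\eta=s\nu_z$, where $0<s\leq2$ and $x\in U_z$.
\end{enumerate}
By (U2) and (U1), every $\ell\in W^*$ which is non-negative on $D(X)$ satisfies the Harnack inequalities
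\begin{equation}\label{harnack}
|\ell|_x\leq\epsilon^{-1}\ell(x),\qquad \ell(y)\leq\epsilon^{-1}\Lambda(r)\,\ell(x)\quad\text{for } d(x,y)\leq r .
\end{equation}

\begin{lemma}\label{thin}
Assume that $X$ is not convex. Then there is $R$ such that, for every $x$, every $y\in U_x\cap N$ lies within distance $R$ of a point $y'\in N\cap\partial U_x$. At such a point $\nu_x(y')=0$.
\end{lemma}

\begin{proof}
Choose $p,q\in X$ which are not joined by a segment, and put $R=\operatorname{diam}M+d(\pi p,\pi q)$. Every closed ball of radius $R$ in $N$ contains $\pi(\gamma p)$ and $\pi(\gamma q)$ for some $\gamma\in\Gamma$. So no such ball lies in $U_x$.
\end{proof}

\subsection{The main estimate}

The following proposition is the principal step of the proof.

\begin{proposition}\label{lines}
If $X$ is not convex, then $D(U_x)$ contains a line, for every $x\in N$.
\end{proposition}

\begin{proof}
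Put $\lambda=\nu_x$, and identify $U=U_x$ with $D(U_x)$. Suppose that $U$ contains no line. Then its closure $Q\subset W$ contains none, and there is $G\in W^*$ which is positive on $Q\setminus0$. Put
\[
\kappa=\max_{Q\setminus0}\lambda/G>0,\qquad \ell=\kappa G-\lambda .
\]
Then $\ell\geq0$ on $Q$, and $\ell$ vanishes at a point of $Q$ where $\lambda>0$. On $Q\cap\ker\lambda$ we have $\ell=\kappa G$. Fix a Euclidean norm $\|\cdot\|$ on $W$. Let $T\geq1$ be a parameter; the sign $\lesssim$ hides constants independent of $T$.

\smallskip
{\bf Step 1.} {\em There is $y\in U\cap N$ with $\nu_y=a(\lambda-T\ell)$ and $a\geq1$.}

The slice $A=U\cap\{\lambda-T\ell=1\}$ is non-empty. On $A$ we have $\Phi\geq\lambda\geq1$, and $\kappa G=\lambda+\ell\leq2\Phi$. So a minimizing sequence for $\Phi|_A$ has a limit point $p\in Q$, with $\lambda(p)\geq1$. Take $p_0\in A$. By convexity, $\Phi$ tends to $\inf_A\Phi$ along $[p_0,p)$, and therefore it is non-increasing there. By Lemma \ref{seg}(2), $p\in U$.

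Thus $p$ is a minimum of $\Phi|_A$, and $d\Phi_p$ is proportional to $\lambda-T\ell$. Evaluating on $p$ shows that the factor is $a=\Phi(p)\geq1$. We take $y=\pi(p)$.

\smallskip
{\bf Step 2.} {\em For all $w\in W$ we have $|w|_y\lesssim aT\|w\|$.}

Let $|\eta|_y\leq\epsilon$. By (U4) and \eqref{overlap}, $\nu_y\pm\eta\leq2\Phi$ on $U$. On a fixed closed ball inside $U$ this gives $\pm\eta\leq2\Phi-\nu_y\lesssim aT$. Hence $\|\eta\|\lesssim aT$, and the claim follows by duality.

\smallskip
{\bf Step 3.} {\em The point $y$ stays in a compact set as $T\to\infty$.}

Take $y'$ from Lemma \ref{thin} and put $w'=f(y')\in Q\cap\ker\lambda$. By (U1),
\[
\|w'\|\lesssim\ell(w')=\frac{|\nu_y(w')|}{aT}\leq\frac{|w'|_y}{aT}\lesssim\frac1{aT}.
\]
Together with Step 2 and (U1), this gives $|w|_{y'}\lesssim\|w\|/\|w'\|$ for all $w$. So $D(B_{y'})$ contains the Euclidean ball with centre $w'$ and radius $\delta\|w'\|$, where $\delta>0$ does not depend on $T$.

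The set $B_{y'}\cap\{\lambda>0\}$ is connected and meets $U$, so it lies in $U$. It contains an open ball of radius $\delta\|w'\|/2$, whose centre $q$ satisfies $\|q\|\leq(1+\delta)\|w'\|$. Thus $q/\|w'\|$ stays in a fixed compact subset of $U$. Since $d(\pi q,y)\leq R+1$, the claim follows.

\smallskip
Finally, $\ell\neq0$, because $\ell(w')>0$. So $\nu_y=a(\lambda-T\ell)$ is unbounded as $T\to\infty$. This contradicts Step 3.
\end{proof}

\subsection{The developing map}

Let $\Omega\subset W$ and $\Omega'\subset W^*$ be the convex hulls of $D(X)$ and $D^*(X^*)$. They are open convex cones, possibly equal to the whole space. Let $V$ be the largest subspace with $\Omega+V=\Omega$, and define $V'\subset W^*$ in the same way. Put
\[
\Omega^+=\{\ell\in W^*:\ell\geq0\text{ on }\Omega\},\qquad
Z=\{z\in W:\nu_x(z)\leq0\text{ for all }x\in N\}.
\]
The closed convex cone $Z$ contains no lines and is disjoint from $D(X)$. Its linear span is $S=(V')^\perp$. All these objects are $\Gamma$-invariant.

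\begin{proposition}\label{hull}
For every $x\in N$ we have $D(U_x)=\Omega\cap\{\nu_x>0\}$.
\end{proposition}

\begin{proof}
This is clear if $X$ is convex, so assume that it is not. Let $\mathcal L_x$ be the set of non-zero $\ell\in W^*$ which are non-negative on $D(U_x)$ and vanish at some $b\in\partial D(U_x)$ with $\nu_x(b)>0$. It suffices to show that every $\ell\in\mathcal L_x$ is non-negative on $D(X)$. Indeed, $\ell$ is then positive on $\Omega$, so no such $b$ lies in $\Omega$. Hence $D(U_x)$ is open and closed in $\Omega\cap\{\nu_x>0\}$.

Let $\ell\in\mathcal L_x$, and let $b$ be as above. By Proposition \ref{lines}, $D(U_x)$ is invariant under translation along a line $\R v$, and necessarily $\ell(v)=\nu_x(v)=0$. Take $y\in U_x\cap N$ with $\nu_y(v)\neq0$. Such points are dense in $U_x\cap N$, because $D^*$ is an open map.

Adding a multiple of $v$ to $b$, we may assume that $\nu_y(b)>0$. By \eqref{overlap}, the convex sets $D(U_x)$ and $D(U_y)$ coincide near $b$. So $\ell$ supports $D(U_y)$ at $b$, that is, $\ell\in\mathcal L_y$.

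By (U3), the closure of $\{y\in N:\ell\in\mathcal L_y\}$ is therefore open. It is thus all of $N$, and $\ell\geq0$ on $f(N)$.
\end{proof}

\begin{lemma}\label{cyl}
If $X$ is not convex, then no $\nu_x$ vanishes identically on $V$, and $\dim V\geq2$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=\nu_x$ vanishes on $V$. Choose $G\in\Omega^+$ which is positive on $\overline\Omega\setminus V$. Let $\kappa>0$ be the maximum of $\lambda/G$ on this set, and put $\ell=\kappa G-\lambda\in\Omega^+$.

By Proposition \ref{hull}, there are points $y\in U_x\cap N$ with $\ell(y)/G(y)$ arbitrarily small. At the points $y'$ of Lemma \ref{thin} we have $\ell(y')/G(y')=\kappa$. This contradicts \eqref{harnack}, applied to $\ell$ and to $G$.

The second claim follows from the first, since $V\cap\ker\nu_x\neq0$ by Proposition \ref{lines}.
\end{proof}

\begin{proposition}\label{cover}
If $X$ is not convex, then $D:X\to\Omega\setminus Z$ is the universal covering, and $Z\cap\Omega\neq\emptyset$.
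\end{proposition}

\begin{proof}
Each coset of $V$ meets $Z$ in a closed convex set without lines. Since $\dim V\geq2$, the complement of this set in the coset is non-empty and connected. Hence $\Omega\setminus Z$ is connected.

We claim that every segment $[f(x),w]\subset\Omega\setminus Z$ lifts to a segment starting at $x$. Suppose that it does not. Then $\nu_y(w)\leq0$ whenever $x\in U_y$, since otherwise the segment lies in $\Omega\cap\{\nu_y>0\}=D(U_y)$. By \eqref{sym}, and Proposition \ref{hull} applied to $X^*$, the vector $w$ is non-positive on $\Omega'\cap\{f(x)>0\}$.

The dual cone of a non-empty intersection of two open convex cones is the sum of their dual cones. Therefore $w=z-af(x)$, with $z\in Z$ and $a\geq0$. But then $z/(1+a)\in Z$ lies on the segment, a contradiction.

By homogeneity, segments in $\Omega\setminus Z$ lift from any point of $X$. So every ball in $\Omega\setminus Z$ is evenly covered. If $Z\cap\Omega$ were empty, $X$ would be convex.
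\end{proof}

\subsection{The duality argument}

We use the following results of Vey \cite{Ve}; see also the survey \cite{Be}. Let a discrete linear group {\bf divide} an open convex cone without lines, that is, act on it with compact quotient. Then the representation is semisimple, and the convex hull of each orbit in the cone is the whole cone. The group also divides the dual open cone, because the two cones are equivariantly homeomorphic \cite{Vi}.

\begin{proposition}\label{dual}
The cone $X$ is convex if and only if $X^*$ is convex.
\end{proposition}

\begin{proof}
By symmetry, it suffices to exclude the case when $X^*$ is convex and $X$ is not. Identify $X^*$ with $\Omega'$. Then $\Phi^*$ is a convex function on $\Omega'$, with differential $f$. Choose $z\in Z\cap\Omega$.

We first show that $V'=0$. Suppose that $\Phi^*$ is bounded along a ray with direction $\eta\in V'\setminus0$. By convexity it is non-increasing along all parallel lines, so $\eta\leq0$ on $f(N)$. Hence $\eta(z)<0$, which is impossible because $z\in(V')^\perp$.

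Thus $\Phi^*$ is proper on each coset of $V'$ in $\Omega'$. Its minimum on the cosets is a positive, convex, homogeneous, $\Gamma$-invariant function $m$. The ratio $\Phi^*/m$ descends to $M$, so it is bounded. Together with properness, this forces $V'=0$.

Next, $D$ is injective. Indeed, $f(x)\leq\Phi^*$ on $\Omega'$, with equality only on the ray through $\nu_x$. If $f(x)=sf(y)$ with $s>0$, then evaluation on $\nu_y$ and on $\nu_x$ gives $s=1$, and then $x=y$. By Proposition \ref{cover} we may identify $X$ with $\Omega\setminus Z$.

The group generated by $\Gamma$ and $2\Id$ divides $\Omega'$. So it divides the interior $Z^\circ$ of $Z$, and $V$ has a $\Gamma$-invariant complement $S_1$. The cone $Z^\circ$ has no non-empty proper invariant convex subset. Since $Z^\circ$ meets $\Omega$ and $S_1\neq W$, we obtain $Z^\circ\subset\Omega$ and $Z^\circ\cap S_1=\emptyset$.

Let $\sigma$ be the involution equal to $-1$ on $V$ and to $1$ on $S_1$. It commutes with $\Gamma$ and preserves $\Omega$. The convex set $Z^\circ\cap\sigma Z^\circ$ is $\sigma$-invariant and misses $S_1$, so it is empty. Thus $\sigma Z^\circ$ is an open $\Gamma$-invariant cone in $\Omega\setminus Z=X$. Its image in $M$ is open and compact. Therefore $X=\sigma Z^\circ$, which is convex, a contradiction.
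\end{proof}

We can now prove Theorem \ref{main} when $X$ is not convex. In this case $X^*$ is not convex either. Lemma \ref{cyl}, applied to $X^*$, says that $f(x)\notin S$ for all $x$. By Proposition \ref{cover},
\[
\emptyset\neq\Omega\cap S\subset Z .
\]
The set $\Omega\cap S$ is invariant under translation by $V\cap S$, while $Z$ contains no lines. Hence $V\cap S=0$. The same argument for $X^*$ gives $S^\perp\cap V^\perp=0$, so $W=V\oplus S$.

Put $C=\Omega\cap S$. Then $\Omega=V\times C$ and $\Omega\setminus Z=(V\setminus0)\times C$. This is case (a), with $k\geq2$.

\subsection{The convex case}

Assume now that $X$ is convex. By Proposition \ref{dual}, we may identify $X$ with $\Omega$ and $X^*$ with $\Omega'$. Consider the $\Gamma$-invariant closed convex cone
\[
\mathcal B=\{u\in\overline\Omega:\ \nu_x(u)\geq0\text{ for all }x\in N\}.
\]
It contains no lines. It is non-zero, because $\Omega'$ is disjoint from $-\Omega^+$ and a vector separating them lies in $\mathcal B$.

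\begin{proposition}\label{ray}
The cone $\mathcal B$ is a ray. If $\mathcal B\not\subset V$, then case (a) holds with $k=1$.
\end{proposition}

\begin{proof}
Suppose first that there is $u\in\mathcal B\setminus V$. Then $-u\notin\overline\Omega$, so every ray $p-tu$ with $p\in\Omega$ leaves $\Omega$. By Lemma \ref{seg}(2), $\Phi$ tends to $0$ at the exit point. Since $\nu_x\leq\Phi$ on $\Omega$, the set $C$ of exit points lies in $Z\cap\overline\Omega$.

The convex cone $Z\cap\overline\Omega$ is disjoint from $\Omega$, so it lies in a hyperplane $S_1$. As $\Omega=C+\R^{>0}u$ is open, $u\notin S_1$, and $C$ is the projection of $\Omega$ to $S_1$ along $u$. Thus $\Omega=\R^{>0}u\times C$, where $C$ is an open convex cone in $S_1$ without lines.

The hyperplane $S_1$ is spanned by $Z\cap\overline\Omega$, and $u$ spans the only extreme ray of $\overline\Omega$ outside $S_1$. So both are $\Gamma$-invariant, and we are in case (a) with $k=1$. Since $V=0$, the argument applies to every $u\in\mathcal B\setminus0$, so $\mathcal B$ is a ray.

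\smallskip
Suppose now that $\mathcal B\subset V$, and that its span $E$ has dimension at least $2$. Choose $\eta_0,\eta_1\in E^*\setminus0$, non-negative on $\mathcal B$, such that $\eta_0$ vanishes at some $u\in\mathcal B\setminus0$ and $\eta_1$ is positive on $\mathcal B\setminus0$. Fix a coset $P\subset\Omega$ of $E$, and choose an origin in it. Every set $P\cap\{\Phi\leq\mathrm{const}\}$ with non-empty interior has recession cone $-\mathcal B$. Hence
\[
F(t)=\max_{P\cap\{\Phi\leq1\}}(\eta_0+t\eta_1),\qquad 0<t\leq1,
\]
is finite. The maximum is attained at a unique point $y=y(t)\in P\cap N$, which depends smoothly on $t$.

We claim that $F(t)\to+\infty$ as $t\to0$. By \eqref{harnack} for $X^*$, we have $|u|_x\leq\epsilon^{-1}\nu_x(u)$. So the $h$-length of a ray $q-su$, $s\geq0$, is at most $\epsilon^{-1}$ times the variation of $\log\Phi$ along it. The ray does not converge in $X$, so $\Phi$ decreases to $0$ along it. In particular, for every $q\in P$ the ray enters $\{\Phi\leq1\}$. This gives $\liminf_{t\to0}F(t)\geq\eta_0(q)$ for all $q\in P$, and proves the claim.

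We now show that $F$ is bounded above. Write $\nu_y|_E=a(\eta_0+t\eta_1)$ with $a>0$, and let $e$ be the norm of $\eta_1$ on $(E,|\cdot|_y)$. Differentiate in $t$ and evaluate on $\dot y$. Since $\nu_y(\dot y)=0$, we get $|\dot y|_y^2=a\,\eta_1(\dot y)$. Therefore
\[
F'=\eta_1(y),\qquad F''=\eta_1(\dot y)\leq ae^2 .
\]
By the compactness of $M$, each $|\cdot|_y$-unit vector of $E$ is a difference of two elements of $\mathcal B$ of uniformly bounded norm. As $0\leq at\eta_1\leq\nu_y$ on $\mathcal B$, we obtain $ate\leq\Lambda_0$, for a constant $\Lambda_0$.

Again by compactness, $\Phi(y+v)\leq\Lambda_1$ for all $y\in N$ and all $v\in E$ with $|v|_y\leq2\Lambda_0$, where $\Lambda_1$ is a constant. Let $A$ be the maximum of $\eta_1$ on $P\cap\{\Phi\leq\Lambda_1\}$. Then $F'+2\Lambda_0e\leq A$, and hence
\[
F''\leq\frac{\Lambda_0e}{t}\leq\frac{A-F'}{2t}.
\]
So $\sqrt t\,(A-F')$ is non-decreasing, and $-F'\leq\mathrm{const}\cdot t^{-1/2}$. Thus $F$ is bounded above near $0$, a contradiction.
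\end{proof}

It remains to consider the case $\mathcal B\subset V$. The span $L$ of $\mathcal B$ is a $\Gamma$-invariant line with $\Omega+L=\Omega$. Proposition \ref{ray}, applied to $X^*$, gives a $\Gamma$-invariant ray in $\Omega^+$. Its kernel $H$ is disjoint from $\Omega$ and contains $L$. This is case (b).

In case (a), $X$ is either not convex or a cone without lines, so the two cases exclude each other. Theorem \ref{main} is proved. \hfill$\square$

\section{The proofs of the corollaries}

\subsection{Topology}

We prove Corollary \ref{top}. In case (a) we have $S\neq0$, since $N$ is not a sphere. A partition of unity gives an equivariant map $N\to C$ in case (a), and $N\to\mathcal B\setminus0$ in case (b). Its value at $x$ is never proportional to $f(x)$. Projecting it to $W/\R f(x)\cong T_xN$, we obtain a vector field on $M$ without zeros. So the Euler characteristic vanishes.

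In case (b), and in case (a) with $k\leq2$, the cone $X$ is contractible and $M$ is aspherical.

Let $k\geq3$, so that $X=(V\setminus0)\times C$. Since $C\subset Z$, the derivative of $r\mapsto\Phi(rw,c)$ is at least $\Phi/r$. So this function increases from $0$ to $\infty$. It follows that $N$ is equivariantly diffeomorphic to $\big((V\setminus0)/\R^{>0}\big)\times C$. The first factor is compact, so $\Gamma$ acts on $C$ properly and cocompactly.

The group $\Gamma$ is finitely generated and embeds in $GL(W)$. By Selberg's lemma it has a torsion-free subgroup $\Gamma_0$ of finite index. This subgroup acts freely on $C$, and $N/\Gamma_0\to C/\Gamma_0$ is an $S^{k-1}$-bundle. \hfill$\square$

\subsection{Averaging and the LCH potential}

We prove Corollary \ref{lch}. Let $\delta:N\to\R^n$ be the affine developing map.

In case (i), let $\phi$ be the positive automorphic potential. Consider $f=(\delta,1)/\phi:N\to\R^n\oplus\R$. This map is equivariant for the affine holonomy twisted by $\chi^{-1}$. The corresponding potential is $\Phi(w,t)=t\,\phi(w/t)$. So $M$ has a statistical structure of curvature $1$, and $\delta$ is the restriction of $D$ to the slice $\{t=1\}$.

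If $X$ is convex, so is this slice. Otherwise $D$ covers $(V\setminus0)\times C$, with $\dim V\geq2$. The coordinate $t$ is positive on this set, so it vanishes on $V$. We take $C_1=C\cap\{t=1\}$.

In case (ii), the closure of the flow of $\xi$ is a compact torus of affine automorphisms. We use the averaging procedure of Ornea and Verbitsky \cite[\S2.1]{OV}. First average $\theta$, which changes it by an exact form, and rescale $g$ accordingly. Then average $g$; this is allowed because the LCH condition is linear in $g$. Now $\theta(\xi)$ is constant, and $\Lie_\xi\tilde g=a\tilde g$ for a constant $a$.

The field $\xi$ has no zeros. Indeed, for $\mu=0$ it is parallel, and for $\mu\neq0$ its linearization at a zero would not be skew-symmetric. So $\phi=\tilde g(\xi,\xi)$ is a positive automorphic function. Write $\tilde g=\Hess\psi$ on $N$. Then $\phi=\xi\xi\psi-\mu\,\xi\psi$, and since $\xi$ is affine,
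\[
\Hess\phi=\Lie_\xi^2\tilde g-\mu\Lie_\xi\tilde g=a(a-\mu)\,\tilde g .
\]
This is the real counterpart of the formula for $dd^c|A|^2$ in \cite[\S2.2]{OV}; compare also \cite{Os}. If $a(a-\mu)>0$, we are in case (i).

Otherwise $\phi$ is concave, so along a segment it is bounded below by its values at the ends. The integral of $\tilde g(v,v)$ along a segment with velocity $v$ is the increment of $d\psi(v)$. Hence segments with converging ends have bounded length in the complete metric $\tilde g/\phi$, and they converge as in Lemma \ref{seg}. The set of points joined to a given point by a segment is therefore open and closed. So $\delta$ is a diffeomorphism onto a convex domain. \hfill$\square$

\end{document}
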